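\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\calE}{\mathcal E}
\newcommand{\calR}{\mathcal R}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}

\title{Sharp bounds for energy separation in oscillatory\\ Hamiltonian systems with arbitrary high frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much energy can pass between a slow Hamiltonian system and harmonic oscillators with $n\ge2$ arbitrary frequencies of size at least $\eps^{-1}$. For analytic potentials the exchange over time $\eps^{-N}$ is at most $CN^{n-1}\eps|\log\eps|$, with $C$ independent of $N$, up to times $\exp(c\,\eps^{-1/n}|\log\eps|^{1-1/n})$. For $C^r$ potentials it is at most $C\eps^{1-(N-1)/(r-2)}$. Explicit solutions with planar oscillators show that both bounds and the time scale are optimal up to the constants.
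\end{abstract}

\section{Introduction and statement of the main results}

Long relaxation times in statistical mechanics have often been traced to the weak exchange of energy between fast vibrations and slow motion; see \cite{BG93,BGG87,BGG89}. We study this exchange for the model of Gauckler, Hairer and Lubich \cite{GHL}. Its Hamiltonian, in the variables $q=(q_0,\dots,q_n)$ and $p=(p_0,\dots,p_n)$ with $q_j,p_j\in\R^{d_j}$, is
\[
H=H_\omega+H_{\rm slow},\qquad
H_\omega=\frac12\sum_{j=1}^n\bigl(|p_j|^2+\omega_j^2|q_j|^2\bigr),\qquad
H_{\rm slow}=\frac12|p_0|^2+U(q),
\]
and the motion is governed by
\begin{equation}\label{ode}
\ddot q_0=-\nabla_0U(q),\qquad \ddot q_j+\omega_j^2q_j=-\nabla_jU(q),\quad j=1,\dots,n.
\end{equation}
The only assumption on the frequencies is
\begin{equation}\label{freq}
\omega_j\ge\eps^{-1},\qquad j=1,\dots,n.
\end{equation}

Fix $E,M,\rho>0$ and a set $K\subset\R^{d_0}$, and put $K_0=K\times0\times\dots\times0$. A solution of \eqref{ode} on $[0,T]$ is called \emph{admissible} if
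\[
\tfrac12|p_0(0)|^2+H_\omega(p(0),q(0))\le E\qquad\text{and}\qquad q_0(t)\in K\quad\text{for }0\le t\le T.
\]
We want to estimate
\[
\Delta(t)=\bigl|H_\omega(p(t),q(t))-H_\omega(p(0),q(0))\bigr|,
\]
and we abbreviate $\ell=|\log\eps|$ and $\eta=\eps\ell$.

\begin{theorem}\label{thm:an}
Let $n\ge2$, and let $U$ extend holomorphically, with $|U|\le M$, to the complex $\rho$-neighbourhood of $K_0$. There are $C,c,\eps^*>0$, depending only on $n,E,M,\rho$, with the following property. For $0<\eps\le\eps^*$, for all frequencies \eqref{freq} and for every real $N$ with
\[
1\le N\le c\,\eta^{-1/n},
\]
every admissible solution satisfies
\[
\Delta(t)\le C\,N^{n-1}\,\eps|\log\eps|\qquad\text{for }0\le t\le\min(T,\eps^{-N}).
\]
For $n=1$ the same holds with the bound $C\eps$.
\end{theorem}

\begin{theorem}\label{thm:sm}
Let $r\ge3$ be an integer, and let $U$ be of class $C^r$ in the real $\rho$-neighbourhood of $K_0$, with derivatives of orders $0,\dots,r$ bounded by $M$. There are $C,\eps^*>0$, depending only on $n,r,E,M,\rho$ and the dimensions $d_j$, with the following property. For $0<\eps\le\eps^*$, for all frequencies \eqref{freq} and for $1\le N\le r-1$, every admissible solution satisfies
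\[
\Delta(t)\le C\,\eps^{1-(N-1)/(r-2)}\qquad\text{for }0\le t\le\min(T,\eps^{-N}).
\]
\end{theorem}

For $n\ge2$ neither theorem can be improved.

\begin{theorem}\label{thm:low}
Let $d_0=\dots=d_n=2$, let $K$ be the closed unit disc, $\rho=1$ and $E=n+1$. There are $c',C',\eps^*>0$, depending only on $n$ and, in case {\rm(c)}, on $r$, with the following property. For $0<\eps\le\eps^*$ and in each of the cases below, there exist frequencies \eqref{freq}, a potential, and an admissible solution on an interval $[0,t_*]$ with $t_*\le\eps^{-N}$, such that
\[
\begin{array}{lll}
{\rm(a)}&\Delta(t_*)\ge c'N^{n-1}\eps|\log\eps| &\quad\text{if }n\ge2\text{ and }2\le N\le\eta^{-1/n},\\[1mm]
{\rm(b)}&\Delta(t_*)\ge1/5 &\quad\text{if }n\ge1\text{ and }N\ge C'\eta^{-1/n},\\[1mm]
{\rm(c)}&\Delta(t_*)\ge c'\eps^{1-(N-1)/(r-2)} &\quad\text{if }n\ge2\text{ and }1\le N\le r-1.
\end{array}
\]
In {\rm(a)} and {\rm(b)} the potential is a polynomial that satisfies the hypothesis of Theorem~\ref{thm:an} with $M=3$. In {\rm(c)} it satisfies the hypothesis of Theorem~\ref{thm:sm} with $M=C'$.
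\end{theorem}

For analytic potentials, the worst-case exchange thus grows like $N^{n-1}\eta$ until it reaches the still small size $\eta^{1/n}$. It then jumps to order one, at a time $t$ with $\log t$ of order $\eps^{-1/n}|\log\eps|^{1-1/n}$.

Exponentially long conservation of $H_\omega$ goes back to Benettin, Galgani and Giorgilli, for one frequency \cite{BGG87} and for several frequencies under arithmetic conditions \cite{BGG89}. The case $n=1$ of Theorem~\ref{thm:an} is included only for completeness. The first estimate that is uniform in the frequencies is that of \cite{GHL}: for smooth $U$ and fixed $N$ it gives $\Delta=O(\eps^{3/4})$, and $O(\eps^{1-\delta})$ for any $\delta>0$. Theorem~\ref{thm:sm} recovers these bounds and gives the exact relation between $\delta$, $N$ and the number of derivatives. The strongest uniform result known to us for analytic potentials is due to Bambusi, Giorgilli, Paleari and Penati \cite[Theorem 2.1]{BGPP}. Using Dirichlet approximation and the normal form of \cite{BG93}, they obtain $\Delta=O(\eps^{1/n})$ over times $\exp(c\eps^{-1/n})$. For $n\ge2$, the bounds for analytic potentials compare as follows.
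\[
\begin{array}{l|l|l}
\text{length of the time interval}&\text{earlier bound}&\text{Theorem~\ref{thm:an} (sharp)}\\ \hline
\eps^{-N},\ N\ge2\text{ fixed}&\eps^{1-\delta}\quad\text{\cite{GHL}}&\eps\,\ell\rule{0pt}{4.5mm}\\[1mm]
\exp(c\,\eps^{-a}),\ 0<a\le1/n&\eps^{1/n}\quad\text{\cite{BGPP}}&\eps^{1-(n-1)a}\,\ell^{\,2-n}\\[1mm]
\exp(c\,\eps^{-1/n}\ell^{\,1-1/n})&\text{none}&(\eps\,\ell)^{1/n}
\end{array}
\]
In particular, the bound $O(\eps)$ seen in the experiments of \cite{GHL} does not hold uniformly over time $\eps^{-2}$. Matching stability and instability results in a different setting, that of a perturbed linear flow with fixed frequency vector and no slow system, are due to Bounemoura \cite{Bou}.

The bound on $p_0(0)$ in the definition of admissibility is not listed in \cite{GHL}. It is automatic if $K$ is bounded and $T\ge1$. For unbounded $K$ it is needed, since a particle crossing a periodic potential at speed $\omega_1$ drives the first oscillator resonantly.

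The examples of Theorem~\ref{thm:low} extend trivially to $d_j\ge2$. We do not know whether the bounds are also attained when all oscillators are scalar.

The upper bounds use modified frequencies as in \cite{GHL}, and a normal form in which small divisors are simply left in place, as in \cite[Section 3]{BGPP}. The gain comes from treating the order of a resonance and its detuning as separate parameters, of sizes $N$ and $N\ell$, and from estimating the frequency modification sharply in both.

Section~\ref{sec:ex} constructs the examples. Section~\ref{sec:inv} derives Theorems~\ref{thm:an} and~\ref{thm:sm} from two propositions, which are proved in Section~\ref{sec:proofs}. Throughout, $\eps$ is sufficiently small, and $C$ and the $O$-symbols stand for constants with the dependences stated in the theorem under consideration.

\section{Illustration by explicit solutions}\label{sec:ex}

In this section we identify $\R^2$ with $\mathbb C$, write $q_j=u_j\e^{\iu\phi_j}$, and take $U=\frac12|q_0|^2+V$. With $\omega_0=1$ and $\omega=(\omega_0,\dots,\omega_n)$, the equations \eqref{ode} become
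\begin{equation}\label{odeV}
\ddot q_j+\omega_j^2q_j=-\nabla_jV,\qquad j=0,\dots,n.
\end{equation}

\subsection{A chain of resonances}

For integers $L,m\ge1$ we choose
\[
\omega_{j+1}=\omega_1+Lm^{j-1},\qquad j=1,\dots,n-1.
\]
We consider two chains: one of length $d=n-1\ge1$, where $\omega_1$ is free, and one of length $d=n$, where $\omega_1=Lm^{n-1}$. With the unit vectors $e_0,\dots,e_n$ of $\Z^{n+1}$, put $l^j=e_{j+1}-e_1$ for $1\le j<n$, and $l^n=e_1$. Then $l^j\cdot\omega=Lm^{j-1}$ for $j\le d$, so that
\[
k^1=l^1-Le_0,\qquad k^j=l^j-m\,l^{j-1}\quad(2\le j\le d)
\]
are exact resonances: $k^j\cdot\omega=0$. Their entries satisfy $|k_0^j|\le L$ and $|k^j_i|\le m+1$ for $i\ge1$. They combine to a resonance of much higher order,
\[
\kappa=\sum_{j=1}^dm^{d-j}k^j=l^d-\Gamma e_0,\qquad\Gamma=Lm^{d-1}\le\omega_n .
\]
We will drive a flux of action through all links at once, so that the net change of the actions is parallel to $\kappa$. Let
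\begin{equation}\label{Theta}
\Theta(\phi)=\frac12\sum_{j=1}^dm^{d-j}\sin(2k^j\cdot\phi),\qquad\text{or, if $d=1$, alternatively}\quad\Theta(\phi)=\sin(k^1\cdot\phi).
\end{equation}
With either choice, $\Theta=0$ and $\nabla\Theta=\kappa$ on the line $\phi=t\omega$.

\subsection{An exactly solvable coupling}

For $0<\mu\le1$ and integers $b_0,\dots,b_n\ge0$, set
\[
g(u)=\mu\prod_{j=0}^nu_j^{b_j},\qquad\alpha_j=\frac{\kappa_j}{2\omega_j},\qquad\xi_j=u_j^2-\omega_j^{-2},
\]
and define
\begin{equation}\label{V}
V=-g\,\Theta+W,\qquad
W=\frac{g^2}2\biggl(-\sum_{l}\frac{\alpha_l^2}{u_l^2}+\sum_{j\ne l}\frac{b_j\alpha_l(\alpha_l\xi_j-\alpha_j\xi_l)}{u_j^2u_l^2}\biggr),
\end{equation}
where the indices run from $0$ to $n$. The term $W$ supplies the radial acceleration of a prescribed motion, in the spirit of Ma\~n\'e's embedding of a vector field into a Lagrangian flow \cite{Mane}.

\begin{lemma}\label{lem:exact}
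Let $u_j^2=\omega_j^{-2}+2\alpha_js$, where $s(t)$ solves $\dot s=g(u)$ with $s(0)=0$. As long as all $u_j$ are positive, $q_j(t)=u_j(t)\e^{\iu\omega_jt}$ solves \eqref{odeV}.
\end{lemma}

\begin{proof}
For $\phi=t\omega$, the angular and radial components of \eqref{odeV} read
\[
2\omega_ju_j\dot u_j=-\partial_{\phi_j}V=g\kappa_j,\qquad\ddot u_j=-\partial_{u_j}V=-\partial_{u_j}W.
\]
The first holds because $\dot u_j=\alpha_jg/u_j$. Put $\beta=\sum_lb_l\alpha_lu_l^{-2}$ and $\gamma=\sum_l\alpha_l^2u_l^{-2}$. Then $\dot g=g^2\beta$, and so
\[
\ddot u_j=g^2\bigl(\alpha_j\beta\,u_j^{-1}-\alpha_j^2u_j^{-3}\bigr).
\]
The first sum in $W$ contributes $g^2(-b_j\gamma u_j^{-1}+\alpha_j^2u_j^{-3})$ to $\partial_{u_j}W$. In the second sum the factors $\alpha_l\xi_j-\alpha_j\xi_l$ vanish along the curve, so only they need to be differentiated. This contributes $g^2(b_j\gamma-\alpha_j\beta)u_j^{-1}$. The two contributions add up to $-\ddot u_j$.
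\end{proof}

Write $B'=b_1+\dots+b_n$ and $B=b_0+B'$. In all applications we will have
\begin{equation}\label{range}
\eps^{-1}\le\omega_1\le\omega_n\le2^{n+2}\eps^{-1},\qquad B'\ge2.
\end{equation}
We follow the solution until the time $t_*$ at which $s=1/(2\omega_n)$. Since $\kappa_0=-\Gamma$ and $|\kappa_j|\le1$ for $j\ge1$, we have on $[0,t_*]$
\[
\omega_j^2u_j^2=1+\kappa_j\omega_js\in[\tfrac12,\tfrac32]\quad(0\le j\le n),\qquad u_0\le1.
\]
It follows that $g\le2\eps^2$ and $|\dot u_j|\le|\kappa_j|g$. Using $\kappa\cdot\omega=0$ we get
\[
H_\omega=\sum_{j=1}^n\bigl(\omega_j^2u_j^2+\tfrac12\dot u_j^2\bigr)=n+\Gamma s+O(\eps^4),\qquad|p_0|^2=u_0^2+O(\eps^2).
\]
The solution is therefore admissible. The formula for $H_\omega$ and the lower bound on the $u_j$ give
\begin{equation}\label{dev}
\Delta(t_*)=\frac\Gamma{2\omega_n}+O(\eps^4),\qquad
t_*\le\frac{2^{B/2}}{2\mu\,\omega_n}\prod_{j=1}^n\omega_j^{b_j}.
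\end{equation}

\subsection{Proof of Theorem~\ref{thm:low}}

\emph{Polynomial potentials.} We use one of two choices:
\begin{itemize}
\item[(I)] the first $\Theta$ in \eqref{Theta}, with $b_0=2L$ and $b_1=\dots=b_n=2m+2$;
\item[(II)] $n=2$, $d=1$ and the second $\Theta$, with $(b_0,b_1,b_2)=(L,1,1)$.
\end{itemize}
For every harmonic $k$ of $\Theta$, the numbers $b_j\pm k_j$ are even and non-negative. Hence $g\Theta$ is a combination of monomials of degree $B$ in $q_j,\bar q_j$. Since all $b_j\ge1$, the function $W$ is a polynomial in the $u_j^2=q_j\bar q_j$.

On the complex $1$-neighbourhood of $K_0$, the holomorphic extensions of $q_j$ and $\bar q_j$ are bounded by $3$. The numbers $m^{d-j}$ and $|\alpha_j|$ are at most $B^n$. On this neighbourhood we thus have
\[
|V|\le C\bigl(\mu\,3^BB^n+\mu^23^{2B}B^{2n+1}\bigr).
\]
We take $\mu=C_0^{-B}$, with $C_0=C_0(n)$ so large that $|V|\le1$ and hence $|U|\le3$. By \eqref{range} and \eqref{dev},
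\begin{equation}\label{time}
t_*\le C_*^B\,\eps^{1-B'}
\end{equation}
with a constant $C_*=C_*(n)>1$. In case (I) we put $L=\lceil m\ell\rceil\le2m\ell$. Then $B'\le4nm$ and $B\le(4n+4)m\ell$, so that
\begin{equation}\label{time2}
t_*\le\eps^{-N_0m},\qquad N_0=4n+(4n+4)\log C_*.
\end{equation}

\emph{Part} (a). For $N\ge N_0$ we use (I) with $d=n-1$, $\omega_1=\lceil\eps^{-1}\rceil$ and $m=\lfloor N/N_0\rfloor$. Then $m^{n-1}\ell\le\Gamma\le2N^{n-1}\ell\le2/\eps$, so $\omega_n\le4/\eps$ and \eqref{range} holds. Now \eqref{time2} gives $t_*\le\eps^{-N}$, and \eqref{dev} gives $\Delta(t_*)\ge c'N^{n-1}\eps\ell$.

For $2\le N<N_0$ we use (II) for the first two oscillators and leave any others uncoupled and at rest. With $\omega_1=\lceil\eps^{-1}\rceil$ and $L=\lfloor\ell/(2\log C_*)\rfloor$, the estimate \eqref{time} gives $t_*\le C_*^2\eps^{-3/2}\le\eps^{-2}$. Since $\Gamma=L$, the deviation in \eqref{dev} is at least a constant times $\eps\ell$.

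\emph{Part} (b). We use (I) with $d=n$ and $m=\lceil\eta^{-1/n}\rceil$. Then $\omega_1=\Gamma=Lm^{n-1}$ lies between $\eps^{-1}$ and $2^{n+1}\eps^{-1}$, and $\omega_n\le2\omega_1$. So \eqref{range} holds, $\Delta(t_*)\ge\frac14-O(\eps^4)$, and $t_*\le\eps^{-N}$ for $N\ge2N_0\eta^{-1/n}$.

\emph{Part} (c). Again two oscillators suffice. We take $d=1$, the second $\Theta$, and
\[
\omega_1=\eps^{-1},\qquad L=\bigl\lfloor\eps^{-(N-1)/(r-2)}\bigr\rfloor\le\eps^{-1},\qquad(b_0,b_1,b_2)=(0,1,1),\qquad\mu=L^{2-r}.
\]
By \eqref{dev}, $t_*\le L^{r-2}/\eps\le\eps^{-N}$ and $\Delta(t_*)\ge L\eps/4-O(\eps^4)$.

It remains to bound the potential. We have $|\alpha_0|\le L$ and $|\alpha_1|,|\alpha_2|\le1/L$. In terms of $Q_j=Lq_j$ $(j=1,2)$, formula \eqref{V} therefore reads
\[
V=-\mu L^{-2}\operatorname{Im}\bigl(\bar Q_1Q_2\,\e^{-\iu L\phi_0}\bigr)+\mu^2L^{-2}\,\widetilde W,
\]
where $\widetilde W$ is a polynomial in $|Q_1|^2$, $|Q_2|^2$, $u_0^{\pm2}$ of bounded degree with bounded coefficients. We multiply $V$ by a fixed smooth function of $(q_0,Q_1,Q_2)$ that has compact support in $\{q_0\ne0\}$ and equals $1$ for $0.6\le|q_0|\le1.1$ and $|Q_1|,|Q_2|\le2$. This does not affect the solution. Each derivative with respect to $q$ now costs at most a factor $CL$, so the derivatives of order at most $r$ are bounded by $C\mu L^{r-2}=C$. \qed

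\medskip
We remark that a single analytic potential can serve for all $\eps$ and $N$ in (a) and (b). The potentials used there are determined by integer parameters, so they form a sequence $U_1,U_2,\dots$. Add a slow coordinate $\zeta$, replace $K$ by $K\times\R$, and take
\[
\sum_{i\ge1}U_i(q)\Bigl(\frac{\sin\pi(\zeta-i)}{\pi(\zeta-i)}\Bigr)^2 .
\]
This function is holomorphic and bounded in the required neighbourhood. Every solution for $U_i$ gives a solution of the new system with $\zeta\equiv i$.

\section{Almost-invariants with modified frequencies}\label{sec:inv}

From now on $\omega=(\omega_1,\dots,\omega_n)$. As long as $q$ stays in the $\rho$-neighbourhood of $K_0$, conservation of $H$ gives
\begin{equation}\label{apriori}
\tfrac12|p_0|^2+H_\omega\le E_1:=E+2M
\end{equation}
along an admissible solution. This implies $|(q_1,\dots,q_n)|\le\eps\sqrt{2E_1}<\rho$. By continuity, \eqref{apriori} holds on all of $[0,T]$.

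\subsection{The size of the frequency modification}

For an integer $m\ge1$ and a real $\lambda\ge1$, we regard the multi-indices in
\[
\calR=\{k\in\Z^n:\ \|k\|\le m,\ |k\cdot\omega|\le\lambda\},\qquad\|k\|=|k_1|+\dots+|k_n|,
\]
as almost-resonant. Let $\vartheta$ be the orthogonal projection of $\omega$ onto the real span of $\calR$, and let $\varpi=\omega-\vartheta$. Then
\begin{equation}\label{res}
k\cdot\varpi=0\qquad\text{for all }k\in\calR.
\end{equation}
This is the modification of \cite{GHL}, except that we need no gap in the values $|k\cdot\omega|$. We estimate it by a volume argument of the kind familiar from Nekhoroshev theory; cf.\ \cite{Poe}.

\begin{lemma}\label{lem:freq}
If
\begin{equation}\label{cond}
n\lambda m^{n-1}<\eps^{-1},
\end{equation}
then $|\vartheta|\le(n-1)\lambda m^{n-2}$. In particular, $|\varpi_j|\le2\omega_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $k^1,\dots,k^d\in\calR$ be a basis of the span of $\calR$, and let $l^1,\dots,l^d$ be the dual basis of this span. Then $\vartheta=\sum_i(k^i\cdot\omega)\,l^i$. The length of $l^i$ is the volume of the parallelepiped spanned by the $k^j$ with $j\ne i$, divided by that of the parallelepiped spanned by all the $k^j$. The numerator is at most $m^{d-1}$. The denominator is the square root of a positive integer Gram determinant, and so is at least $1$. Hence $|\vartheta|\le d\lambda m^{d-1}$. If $d=n$, then $\vartheta=\omega$, and this bound contradicts \eqref{freq} and \eqref{cond}. So $d\le n-1$.
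\end{proof}

\subsection{The almost-invariants}

\begin{proposition}\label{prop:an}
Under the hypothesis of Theorem~\ref{thm:an} there is a constant $C_1\ge1$ with the following property. Let $\nu,m\ge1$ be integers such that \eqref{cond} holds with $\lambda=C_1\nu$. Then there is a function $\calE(p,q)$ such that, along admissible solutions,
\[
|\calE-H_\omega|\le C\eps\,(1+|\vartheta|),\qquad\Bigl|\frac{d\calE}{dt}\Bigr|\le C\bigl(2^{-\nu}+\eps^{m/2}\bigr).
\]
The constants $C_1$, $C$ and the threshold for $\eps$ depend only on $E,M,\rho$.
\end{proposition}

\begin{proposition}\label{prop:sm}
Under the hypothesis of Theorem~\ref{thm:sm}, let $m=r-1$ and let $\lambda\ge1$ satisfy \eqref{cond}. Then there is a function $\calE(p,q)$ such that, along admissible solutions,
\[
|\calE-H_\omega|\le C\eps\lambda,\qquad\Bigl|\frac{d\calE}{dt}\Bigr|\le C\eps^2\lambda^{3-r}.
\]
The constant $C$ is independent of $\eps$, $\lambda$ and the frequencies.
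\end{proposition}

\subsection{From almost-invariants to energy separation}

\begin{proof}[Proof of Theorem~\ref{thm:an}]
Choose $\nu=\lceil(N+1)\log_2\eps^{-1}\rceil$ and $m=\lceil2N+2\rceil$. Then $\lambda\le CN\ell$ and $m\le5N$, so \eqref{cond} holds if $N\le c\eta^{-1/n}$ with $c$ small enough. Proposition~\ref{prop:an} gives $|d\calE/dt|\le C\eps^{N+1}$, and hence
\[
\Delta(t)\le C\eps(1+|\vartheta|)\qquad\text{for }t\le\min(T,\eps^{-N}).
\]
By Lemma~\ref{lem:freq}, $|\vartheta|\le CN^{n-1}\ell$ if $n\ge2$, and $\vartheta=0$ if $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sm}]
Choose $\lambda=\eps^{-(N-1)/(r-2)}$. The claim is that $\Delta(t)\le C\eps\lambda$. If \eqref{cond} fails for $m=r-1$, then $\eps\lambda$ is bounded below and the claim follows from \eqref{apriori}. Otherwise Proposition~\ref{prop:sm} gives
\[
\Delta(t)\le C\bigl(\eps\lambda+\eps^{2-N}\lambda^{3-r}\bigr)=2C\eps\lambda.\qedhere
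\]
\end{proof}

\section{Proof of Propositions~\ref{prop:an} and~\ref{prop:sm}}\label{sec:proofs}

\subsection{Variables and harmonics}

We use the variables $z=(x,y)$, where $x=(q_0,p_0)$ and $y=(y_1,\dots,y_n)$ with $y_j=(q_j,v_j)$ and $v_j=p_j/\omega_j$. At real points,
\[
H_\omega=\frac12\sum_{j=1}^n\omega_j^2|y_j|^2,\qquad|y|\le\eps\sqrt{2H_\omega}.
\]
The Poisson bracket, normalized so that $\dot f=\{f,H\}$, is
\begin{equation}\label{bracket}
\{f,g\}=\nabla_{q_0}f\cdot\nabla_{p_0}g-\nabla_{p_0}f\cdot\nabla_{q_0}g+\sum_{j=1}^n\omega_j^{-1}\bigl(\nabla_{q_j}f\cdot\nabla_{v_j}g-\nabla_{v_j}f\cdot\nabla_{q_j}g\bigr).
\end{equation}
For $\phi\in\R^n$, let $R_\phi$ fix $x$ and map $(q_j,v_j)$ to $(q_j\cos\phi_j+v_j\sin\phi_j,\ v_j\cos\phi_j-q_j\sin\phi_j)$. The flow of $H_\omega$ is $R_{t\omega}$, and $R_{t\varpi}$ is the flow of
\[
J=\frac12\sum_{j=1}^n\varpi_j\omega_j|y_j|^2 .
\]
At real points we have, for any function $g$,
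\begin{equation}\label{J}
|J-H_\omega|\le\eps|\vartheta|H_\omega,\qquad|\{J,g\}|\le2\sqrt{2H_\omega}\,|\nabla_yg|.
\end{equation}
The second inequality follows from $|\{J,g\}|\le\sum_j|\varpi_j|\,|y_j|\,|\nabla_{y_j}g|$ and Lemma~\ref{lem:freq}.

The harmonics of a function $f$ are
\[
f_k=(2\pi)^{-n}\int_{[0,2\pi]^n}f\circ R_\phi\;\e^{-\iu k\cdot\phi}\,d\phi,\qquad k\in\Z^n.
\]
They satisfy $\{f_k,H_\omega\}=\iu(k\cdot\omega)f_k$ and $\{f_k,J\}=\iu(k\cdot\varpi)f_k$. If $f$ is a polynomial of degree at most $m$ in $y$, then $f_k=0$ for $\|k\|>m$.

\subsection{Removing the fast harmonics}

Let $S=\{(x,0):q_0\in K,\ |p_0|^2\le2E_1\}$, and let $D_\sigma$ be its open complex $\sigma$-neighbourhood in the Hermitian norm. The maps $R_\phi$ are unitary and preserve $D_\sigma$. For holomorphic $f$ we put
\[
[f]_\sigma=\sup_{D_\sigma}|\nabla f|.
\]
Cauchy's estimate gives $[H_{\rm slow}]_{\rho/2}\le G:=2M/\rho+\sqrt{2E_1}+\rho$.

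We solve the homological equation with a smooth frequency filter. This device is borrowed from quasi-adiabatic continuation \cite{BMNS,HW}; smooth cut-offs of small divisors are also used in \cite{BL}. Fix a real even function $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$, and write $\psi(\xi)=\int_\R w(s)\e^{\iu s\xi}\,ds$. Then $w$ is a real Schwartz function with integral $1$. Let $\widetilde w(s)=\int_s^\infty w$ for $s>0$ and $\widetilde w(s)=-\int_{-\infty}^sw$ for $s<0$, and define
\[
Pf=\int_\R w(s)\,f\circ R_{s\omega/\lambda}\,ds,\qquad
Qf=-\frac1\lambda\int_\R\widetilde w(s)\,f\circ R_{s\omega/\lambda}\,ds .
\]
The function $\widetilde w$ has derivative $-w$ away from $0$ and a unit jump at $0$. An integration by parts therefore gives
\begin{equation}\label{hom}
\{H_\omega,Qf\}=Pf-f.
\end{equation}
With the absolute constant $A=\max(\|w\|_{L^1},\|\widetilde w\|_{L^1})\ge1$, we also have
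\begin{equation}\label{PQ}
[Pf]_\sigma\le A[f]_\sigma,\qquad[Qf]_\sigma\le A\lambda^{-1}[f]_\sigma,\qquad(Pf)_k=\psi(k\cdot\omega/\lambda)f_k.
\end{equation}
Both operators preserve reality, and $Pf=f$ on $\{y=0\}$.

Next, let $[\chi]_\sigma\le\delta<\sigma/2$, and let $\Phi^s$, $|s|\le1$, be the Hamiltonian flow of $\chi$. Since $\omega_j\ge1$, this flow moves points by at most $[\chi]_\sigma$, and so it maps $D_{\sigma-\delta}$ into $D_\sigma$. On $D_{\sigma-\delta}$ we have $|g\circ\Phi^s-g|\le[g]_\sigma[\chi]_\sigma$. Cauchy's estimate then yields
\begin{equation}\label{flow}
[g\circ\Phi^s-g]_{\sigma-2\delta}\le\delta^{-1}[g]_\sigma[\chi]_\sigma.
\end{equation}

We now iterate in the manner of Neishtadt \cite{Nei}. Set
\[
\delta=\frac\rho{8\nu},\qquad\sigma_i=\frac\rho2-2i\delta,\qquad C_1=\max\Bigl(1,\frac{80A^2G}\rho\Bigr),
\]
so that $\sigma_\nu=\rho/4$ and $\lambda\delta\ge10A^2G$. Starting from $Z^0=0$ and $f^0=H_{\rm slow}$, we construct Hamiltonians $H^i=H_\omega+Z^i+f^i$ on $D_{\sigma_i}$, for $i=0,\dots,\nu$, with
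\begin{equation}\label{ind}
[f^i]_{\sigma_i}\le2^{-i}G,\qquad[Z^i]_{\sigma_i}\le2AG(1-2^{-i}).
\end{equation}
Given $H^i$ with $i<\nu$, let $\Phi_i^s$ be the flow of $\chi^i=Qf^i$. By \eqref{PQ},
\begin{equation}\label{chi}
[\chi^i]_{\sigma_i}\le2^{-i}AG/\lambda\le2^{-i}\delta/10.
\end{equation}
Put $H^{i+1}=H^i\circ\Phi_i^1$ and $Z^{i+1}=Z^i+Pf^i$. By \eqref{hom},
\[
f^{i+1}=(Z^i+f^i)\circ\Phi_i^1-(Z^i+f^i)+\int_0^1\bigl((Pf^i-f^i)\circ\Phi_i^s-(Pf^i-f^i)\bigr)\,ds.
\]
Since $[Z^i+f^i]_{\sigma_i}+[Pf^i-f^i]_{\sigma_i}\le5AG$, the estimates \eqref{flow} and \eqref{chi} give
\[
[f^{i+1}]_{\sigma_{i+1}}\le\frac{5A^2G}{\lambda\delta}\,2^{-i}G\le2^{-i-1}G.
\]
The bound for $Z^{i+1}$ follows from \eqref{PQ}, which completes the induction. By the last formula in \eqref{PQ}, the function $Z=Z^\nu$ has only harmonics with $|k\cdot\omega|<\lambda$.

\subsection{Proof of Proposition~\ref{prop:an}}

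Let $\Psi=\Phi_{\nu-1}^{-1}\circ\dots\circ\Phi_0^{-1}$, where $\Phi_i^{-1}$ is the flow at time $-1$. By \eqref{chi}, these flows together move a point by at most $\delta/5\le\rho/40$. So $\Psi$ is a real canonical map from $D_{\rho/8}$ into $D_{\rho/6}$, and $H=H^\nu\circ\Psi$. By \eqref{apriori}, an admissible solution $z(t)$ stays in $D_{\rho/8}$. Hence $\Psi(z(t))$ solves the Hamiltonian system of $H^\nu$. We define
\[
\calE=J\circ\Psi.
\]

\emph{Closeness to $H_\omega$.} Along the flow of $\chi^i$, the derivative of $H_\omega$ is $Pf^i-f^i$. This function vanishes for $y=0$, and the segment from $(x,0)$ to $(x,y)$ lies in $D_{\sigma_i}$ whenever $(x,y)$ does. At real points we thus have
\[
|Pf^i-f^i|\le2AG\,2^{-i}|y|\le2AG\,2^{-i}\eps\sqrt{2H_\omega}.
\]
So the $i$th flow changes $\sqrt{2H_\omega}$ by at most $2AG\,2^{-i}\eps$. Summing over $i$ and using \eqref{apriori}, we obtain
\begin{equation}\label{close}
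|H_\omega(\Psi(z(t)))-H_\omega(z(t))|\le C\eps.
\end{equation}
Together with \eqref{J}, this proves the first estimate.

\emph{The drift.} Write $\Psi(z(t))=(x,y)$. By \eqref{close}, $H_\omega\le C$ and $|y|\le C\eps$ at this point. Split $Z=Z'+Z''$, where $Z'$ is the Taylor polynomial of degree $m$ in $y$ at $y=0$. Taylor truncation commutes with the maps $R_\phi$. Therefore all harmonics of $Z'$ belong to $\calR$, and $\{J,Z'\}=0$ by \eqref{res}. Since also $\{J,H_\omega\}=0$, we get from \eqref{J} and \eqref{ind}
\[
\Bigl|\frac{d\calE}{dt}\Bigr|=\bigl|\{J,Z''+f^\nu\}(x,y)\bigr|\le C\bigl(|\nabla_yZ''(x,y)|+2^{-\nu}\bigr).
\]
The function $\tau\mapsto\nabla_yZ(x,\tau y)$ is holomorphic and bounded by $2AG$ for $|\tau|\,|y|\le\rho/12$. The vector $\nabla_yZ''(x,y)$ is the sum of its Taylor terms of orders $m,m+1,\dots$ at $\tau=1$. For small $\eps$ we have $\theta:=12|y|/\rho\le\eps^{1/2}\le\frac12$, so Cauchy's estimate gives
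\[
|\nabla_yZ''(x,y)|\le2AG\,\frac{\theta^m}{1-\theta}\le4AG\,\eps^{m/2}.
\]
This proves the second estimate. \qed

\subsection{Proof of Proposition~\ref{prop:sm}}

We use a finite Lie series as in \cite[Section 3]{BGPP}, and keep track of the powers of $\lambda$ and of the number of derivatives. Note that $\eps\lambda\le1$ by \eqref{cond}, and $|\vartheta|\le C\lambda$ by Lemma~\ref{lem:freq}.

\emph{Truncation.} Let $U^{(a)}$ be the homogeneous term of degree $a$ in the Taylor expansion of $U$ with respect to $(q_1,\dots,q_n)$ at $0$. Put
\[
h_1=\tfrac12|p_0|^2+U^{(0)}+U^{(1)},\qquad h_a=U^{(a)}\quad(2\le a\le r-1),\qquad\widetilde H=H_\omega+\sum_{a=1}^{r-1}h_a.
\]
The difference $H-\widetilde H$ depends only on $q$. By Taylor's theorem, applied to $\nabla U$,
\begin{equation}\label{trunc}
\nabla_q(H-\widetilde H)=O(\eps^{r-1})
\end{equation}
along admissible solutions.

\emph{Function classes.} We consider polynomials in $p_0$ and $y/\eps$, of degree bounded in terms of $r$, whose coefficients are functions of $q_0$. For $1\le a\le r-1$, we say that such a polynomial has \emph{order $a$ and size $s$} if its degree in $y$ is at most $a$ and the derivatives of its coefficients of orders $0,\dots,r-a$ are $O(s)$ on $K$. Passing to a harmonic preserves order and size.

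Consider two polynomials of orders $a,b$ and sizes $s,s'$. If $a+b\le r-1$, then by \eqref{bracket} their bracket has order $a+b$ and size $ss'/\eps$. It has size $ss'$ if one of the two is independent of $y$. If $a+b\ge r$, these bounds still hold for the values of the bracket along admissible solutions, because all coefficients have bounded first derivatives.

We introduce the following classes:
\begin{itemize}
\item $\calP_1$: sums of two polynomials of order $1$, one independent of $y$ and of size $1$, the other linear in $y$ and of size $\eps$;
\item $\calP_a$, for $a\ge2$: polynomials of order $a$ and size $\eps^2\lambda^{2-a}$;
\item $\calQ_a$, for $a\ge1$: polynomials of order $a$ and size $\eps^2\lambda^{1-a}$.
\end{itemize}
Since $\eps\lambda\le1$, we have $h_a\in\calP_a$ and
\begin{equation}\label{PQP}
\{\calP_b,\calQ_a\}\subset\calP_{a+b}\qquad\text{for }a+b\le r-1.
\end{equation}
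Indeed, the bracket has size $\eps^3\lambda^{3-a-b}\le\eps^2\lambda^{2-a-b}$ if $b\ge2$, and size $\eps^2\lambda^{1-a}$ if $b=1$.

\emph{The homological equation.} For $f\in\calP_a$ put
\begin{equation}\label{chia}
\chi_a=\sum_{k\notin\calR}\frac{f_k}{\iu\,k\cdot\omega}.
\end{equation}
Only $\|k\|\le a\le m$ occurs, so the divisors exceed $\lambda$ in modulus. For $a=1$ they are $\pm\iu\omega_j$, of modulus at least $\eps^{-1}$. Hence $\chi_a\in\calQ_a$ in all cases. Moreover,
\begin{equation}\label{chiprop}
\{H_\omega,\chi_a\}=-\sum_{k\notin\calR}f_k\in\calP_a,\qquad
\{J,\chi_a\}=-\sum_{k\notin\calR}\frac{k\cdot\varpi}{k\cdot\omega}\,f_k\in\calP_a,
\end{equation}
because $|k\cdot\varpi|\le|k\cdot\omega|+C\lambda\le C|k\cdot\omega|$ for the multi-indices that occur.

\emph{Construction of $\calE$.} Suppose for the moment that $U$ is infinitely differentiable. With a formal parameter $\tau$, let
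\[
H(\tau)=H_\omega+\sum_{a=1}^{r-1}\tau^ah_a,\qquad\mathcal L=\sum_{a=1}^{r-1}\tau^a\{\,\cdot\,,\chi_a\}.
\]
For $1\le a\le r-1$, the coefficient of $\tau^a$ in $\e^{\mathcal L}H(\tau)$ has the form $\{H_\omega,\chi_a\}+f$. Here $f$ consists of $h_a$ and of iterated brackets that start from $h_b$ or $\{H_\omega,\chi_b\}$ with $b<a$ and involve only $\chi_1,\dots,\chi_{a-1}$. By induction, \eqref{PQP} and \eqref{chiprop}, we have $f\in\calP_a$, and we define $\chi_a$ by \eqref{chia}. The coefficient then has only harmonics in $\calR$, so by \eqref{res} it commutes with $J$.

Now write $\e^{-\mathcal L}J=J+\sum_{a\ge1}\tau^aF_a$. By \eqref{PQP} and \eqref{chiprop}, $F_a\in\calP_a$ for $a\le r-1$, and $F_1=-\{J,\chi_1\}$ has size $\eps$. Since $\e^{-\mathcal L}$ preserves Poisson brackets, the coefficients of $\tau^0,\dots,\tau^{r-1}$ in $\{\e^{-\mathcal L}J,H(\tau)\}$ vanish. The function
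\[
\calE=J+F_1+\dots+F_{r-1}
\]
therefore satisfies
\begin{equation}\label{rem}
\{\calE,\widetilde H\}=\sum_{\substack{1\le a,b\le r-1\\a+b\ge r}}\{F_a,h_b\}.
\end{equation}
The coefficients of $F_a$ are polynomials in the derivatives of $U$ at $(q_0,0)$ of order at most $a$. So \eqref{rem} is an algebraic identity in derivatives of order at most $r$, and it remains true for $U\in C^r$.

\emph{Estimates.} Along admissible solutions $\calE-J=O(\eps)$, and \eqref{J} gives $\calE-H_\omega=O(\eps\lambda)$.

In \eqref{rem}, a term with $a,b\ge2$ is $O(\eps^3\lambda^{4-a-b})=O(\eps^2\lambda^{3-r})$. If one index equals $1$, the other equals $r-1$, and the term is again $O(\eps^2\lambda^{3-r})$. Finally, $\nabla_p\calE=O(1)$ in the original momenta, since $|\varpi_j|\le2\omega_j$. By \eqref{trunc},
\[
\{\calE,H-\widetilde H\}=O(\eps^{r-1})=O(\eps^2\lambda^{3-r}).
\]
Adding these bounds gives $d\calE/dt=\{\calE,H\}=O(\eps^2\lambda^{3-r})$. \qed

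\end{document}
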